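\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\H{\mathbb H}
\def\SS{\mathbb S}
\def\pt{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of the gap theorem]{A short proof of the gap theorem for free boundary minimal surfaces in geodesic balls of space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ambrozio--Nunes and Li--Xiong which singles out, by a pinching condition, the totally geodesic disk and the rotational annulus among free boundary minimal surfaces in a geodesic ball of a three-dimensional space form. The proof examines one maximum point of a perturbed support function. It treats Euclidean space, hyperbolic space and the hemisphere together, and it needs no Nitsche-type theorem, no minimization in homotopy classes and no theorem on nodal sets.
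\end{abstract}

\maketitle

\section{Introduction}

The simplest minimal surfaces of a space can often be recognized from a single inequality on their curvature. The model for such results is the following classical theorem.

\begin{thm}[Simons \cite{Sim68}, Chern--do~Carmo--Kobayashi \cite{CdK70}, Lawson \cite{Law69}]
A closed minimal hypersurface of $\SS^{n+1}$ whose second fundamental form obeys $|A|^2\leq n$ is an equator or a Clifford torus.
\end{thm}

For surfaces in the Euclidean unit ball $B^3$ which meet $\pt B^3$ orthogonally, Ambrozio and Nunes found a counterpart in which the curvature is weighted by the support function $\langle x,N\rangle$, where $N$ is a unit normal.

\begin{thm}[Ambrozio--Nunes \cite{AN21}]\label{thmAN}
A compact free boundary minimal surface in $B^3$ on which $|A|^2\langle x,N\rangle^2\leq 2$ is a flat equatorial disk or a critical catenoid.
\end{thm}

Li and Xiong carried this over to the other space forms. Write $\R^3$, $\H^3$ or the hemisphere $\SS^3_+$ in polar coordinates as
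\[
M^3=[0,R_\infty)\times\SS^2,\qquad g=dr^2+\lambda(r)^2g_{\SS^2},
\]
where $\lambda=r$, $\sinh r$, $\sin r$ and $R_\infty=\infty$, $\infty$, $\pi/2$, respectively. Put $X=\lambda(r)\pt_r$ and $B_R=\{r<R\}$. Surfaces are smooth, connected and immersed. They need not be orientable, so $N$ is chosen locally. A surface is called rotational if it is invariant under the rotations about a geodesic through the center of $B_R$.

\begin{thm}[Li--Xiong \cite{LX18}]\label{thm1}
Let $R<R_\infty$, and suppose that the inequality
\begin{equation}\label{cond}
\frac{|A|^2\langle N,X\rangle^2}{(\lambda')^2}\leq 2
\end{equation}
holds everywhere on a compact free boundary minimal surface $\Sigma$ in $B_R\subset M^3$. Then one of the following occurs:
\begin{enumerate}
\item $\Sigma$ is a totally geodesic disk, and $|A|^2\langle N,X\rangle^2\equiv0$;
\item $\Sigma$ is a rotational annulus, and \eqref{cond} is an equality at some point.
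\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm1}, which contains Theorem \ref{thmAN}.

The proofs in \cite{AN21,LX18}, and that of Barbosa and Viana \cite{BV20} in higher codimension, share one plan. Condition \eqref{cond} makes a function of $r$ convex on $\Sigma$. By minimizing length in homotopy classes of loops, one deduces that $\Sigma$ is a disk or an annulus. Disks are then handled by Nitsche's uniqueness theorem \cite{Nit85} or its extensions \cite{FS15,RS97,Sou97}, and annuli by the results on nodal sets of Cheng \cite{Che76} or Hardt and Simon \cite{HS89}.

We keep the convex function, denoted by $f$, but we do not begin with the topology. Our key observation concerns a maximum point of $|\langle N,X\rangle|+\eps f$ for small $\eps>0$. If the support function is not identically zero, such a point is not umbilic and is a \emph{minimum} point of $f$. Along one of the lines of curvature through it, the derivatives of the two functions have the same sign, so both functions are constant there. This produces a short arc of a great circle along which $\Sigma$ touches a sphere, and such an arc determines $\Sigma$. Besides basic surface theory, we use only the Poincar\'e--Hopf theorem and the fact that smooth solutions of analytic elliptic equations are real analytic \cite{Mor58}. By the latter, the interior of $\Sigma$ is an analytic surface.

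The convexity of $f$, and the remark that a geodesic of minimum points of $f$ runs along a great circle, are taken from \cite{AN21,LX18}. The passage from the arc to the symmetry is the classical uniqueness argument for Bj\"orling's problem; a related comparison of graphs along a full circle appears in \cite{BV20}. Maximum points of the support function were studied, by other methods, by Espinar and Mar\'in \cite{EM23}. They noted that on an embedded free boundary minimal annulus in $B^3$ the support function and the distance function have the same critical points, and proved that only the critical catenoid has infinitely many. Recently Parise and Zhu \cite{PZ26} showed that all embedded free boundary minimal annuli in $B^3$ are critical catenoids, and also treated spherical caps. We use no result of these two papers.

The paper has two further sections. Section \ref{sec2} gives a criterion for each of the two examples, without assuming \eqref{cond}. Section \ref{sec3} shows that under \eqref{cond} one of the two criteria is met.

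\section{Recognizing the two examples}\label{sec2}

From now on $\Sigma$ is a compact free boundary minimal surface in $B_R$ with $R<R_\infty$, so that $\lambda'>0$ on $\Sigma$. Let $D$ and $\nabla$ be the connections of $M^3$ and $\Sigma$. We regard $A=-DN$ as an endomorphism of $T\Sigma$, with eigenvalues $\pm\kappa$, where $\kappa=|A|/\sqrt2$. Define on $\Sigma$
\[
u=\langle N,X\rangle,\qquad f=\int_0^r\lambda(t)\,dt.
\]
Thus $f$ is $r^2/2$, $\cosh r-1$ or $1-\cos r$, and is analytic and nonnegative. The free boundary condition gives $u=0$ on $\pt\Sigma$. The following identities are standard.

\begin{lem}\label{lem1}
On $\Sigma$ we have
\begin{enumerate}
\item[(a)] $X=\nabla f+uN$, \quad $\Hess f=\lambda'I+uA$, \quad $\nabla u=-A\nabla f$;
\item[(b)] $\Delta f=2\lambda'$, \quad $\Delta u=-2\kappa^2u$.
\end{enumerate}
\end{lem}

\begin{proof}
The first identity holds because $X$ is the ambient gradient of $f$. Differentiating it along a tangent vector $Y$, and using $D_YX=\lambda'Y$, we get
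\[
\lambda'Y=\nabla_Y\nabla f-uAY+\bigl(\langle A\nabla f,Y\rangle+Yu\bigr)N.
\]
The tangential and normal parts give the rest of (a). Then (b) follows by taking divergences, since $\tr A=0$ and, by the Codazzi equation, $\operatorname{div}A=0$.
\end{proof}

\begin{prop}\label{propD}
If $u\equiv0$, then $\Sigma$ is a totally geodesic disk.
\end{prop}

\begin{proof}
By Lemma \ref{lem1}(a), $X=\nabla f$ and $AX=0$. As $X$ vanishes only at the center, $\kappa\equiv0$. The minimum of $f$ is attained in the interior, at a point where $X=\nabla f=0$. Hence $\Sigma$ passes through the center, and is immersed in a totally geodesic disk through the center, with boundary going to boundary. Such an immersion is a covering of the disk, and hence a diffeomorphism.
\end{proof}

\begin{prop}\label{propA}
Suppose that $\nabla f=0$ and $u\neq0$ along a nonconstant geodesic segment $\sigma$ in the interior of $\Sigma$. Then \eqref{cond} is an equality along $\sigma$, and $\Sigma$ is a rotational annulus.
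\end{prop}

\begin{proof}
Differentiating $\nabla f=0$ along $\sigma$ gives
\begin{equation}\label{eq-neck}
uA\sigma'=-\lambda'\sigma'.
\end{equation}
So $\kappa|u|=\lambda'$ on $\sigma$, which is equality in \eqref{cond}. Also $r$ is constant and $X=uN\neq0$ on $\sigma$, so $\Sigma$ is tangent along $\sigma$ to a sphere $\{r=r_0\}$ with $r_0>0$. The acceleration of $\sigma$ is normal to $\Sigma$, hence to this sphere. Thus $\sigma$ is an arc of a great circle.

Choose longitude $\theta$ and latitude $\psi$ on $\SS^2$ so that this circle is $\{\psi=0\}$. Near the midpoint of $\sigma$, the surface is an analytic graph $r=h(\theta,\psi)$ with
\[
h(\theta,0)=r_0,\qquad h_\psi(\theta,0)=0.
\]
The minimal surface equation is quasilinear and elliptic, and the coefficients of $g$ do not depend on $\theta$. The equation can therefore be written as
\[
h_{\psi\psi}=F(\psi,h,h_\theta,h_\psi,h_{\theta\theta},h_{\theta\psi}).
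\]
Differentiating repeatedly in $\psi$, we see by induction that every $\pt_\psi^kh(\theta,0)$ is independent of $\theta$. Hence so is $h$. The rotation field $K=\pt_\theta$ is thus tangent to an open piece of $\Sigma$, and by analyticity to all of $\Sigma$. Being tangent to $\pt B_R$, it is also tangent to $\pt\Sigma$. So $\Sigma$ is rotational.

To find the topology we use the $1$-form $\alpha=\langle AK,\cdot\rangle$, which is essentially the Hopf differential contracted with $K$. Since $K$ is a Killing field of $\Sigma$, in an orthonormal frame we have $\nabla_{e_1}K=\mu e_2$ and $\nabla_{e_2}K=-\mu e_1$ for some function $\mu$. By the Codazzi equation,
\[
d\alpha(e_1,e_2)=\langle A\nabla_{e_1}K,e_2\rangle-\langle A\nabla_{e_2}K,e_1\rangle=\mu\tr A=0.
\]
The rotations preserve $\alpha$, so Cartan's formula gives $d(\alpha(K))=\mathcal L_K\alpha=0$. Hence the normal field $\langle AK,K\rangle N$, which does not depend on the sign of $N$, has constant length. This length is nonzero by \eqref{eq-neck}, because $K$ is a nonzero multiple of $\sigma'$ along $\sigma$. Therefore $\Sigma$ is orientable and $K$ has no zero on $\Sigma$. As $K$ is tangent to $\pt\Sigma$, the Poincar\'e--Hopf theorem gives $\chi(\Sigma)=0$. Since $\pt\Sigma\neq\emptyset$, the surface is an annulus.
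\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

If $u\equiv0$, Proposition \ref{propD} gives case (1). So assume $u\not\equiv0$, and fix $\eps>0$ so small that
\begin{equation}\label{eq-eps}
\eps\max_\Sigma f<\max_\Sigma|u|\qquad\text{and}\qquad \eps|u|<\lambda'\ \text{ on }\Sigma.
\end{equation}
Let $p$ be a point where the function
\[
w=|u|+\eps f
\]
attains its maximum over $\Sigma$.

\begin{lem}\label{lem2}
The point $p$ is interior, and $u(p)\neq0$, $\kappa(p)>\eps$, $\nabla f(p)=0$.
\end{lem}

\begin{proof}
Since $w(p)\geq\max|u|>\eps f(p)$, we have $u(p)\neq0$, and so $p\notin\pt\Sigma$. Choose $N$ so that $u>0$ near $p$. There Lemma \ref{lem1} and \eqref{eq-eps} give
\begin{equation}\label{eq-w}
\nabla w=(\eps I-A)\nabla f,\qquad \Delta w=2(\eps\lambda'-\kappa^2u)>2u(\eps^2-\kappa^2).
\end{equation}
From $\Delta w(p)\leq0$ we get $\kappa(p)>\eps$. Then $\eps I-A$ is invertible at $p$, and $\nabla w(p)=0$ yields $\nabla f(p)=0$.
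\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
Let $U$ be a small normal ball about $p$ in the interior of $\Sigma$, on which $u>0$ and $\kappa>0$. The eigenvalues of $\Hess f$ are $\lambda'\pm\kappa u$, so \eqref{cond} says that $f$ is convex along geodesics. As $\nabla f(p)=0$, it follows that
\begin{equation}\label{eq-min}
f\geq f(p)\quad\text{on }U.
\end{equation}

Since $U$ has no umbilic point, there is an analytic unit speed curve $\gamma$ in $U$ with $\gamma(0)=p$ and $A\gamma'=-\kappa\gamma'$. By \eqref{eq-w},
\begin{equation}\label{eq-key}
(w\circ\gamma)'=(\eps+\kappa)\,(f\circ\gamma)'.
\end{equation}
Suppose the analytic function $f\circ\gamma$ were not constant. Then its derivative would have no zero in some interval $(0,\delta)$, and would be positive there by \eqref{eq-min}. By \eqref{eq-key}, $w\circ\gamma$ would exceed the maximum $w(p)$, which is impossible.

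Hence $f(q)=f(p)$ for some $q\in U\setminus\{p\}$. Let $\sigma$ be the radial geodesic in $U$ from $p$ to $q$. Convexity gives $f\leq f(p)$ on $\sigma$, so by \eqref{eq-min} every point of $\sigma$ minimizes $f$ on $U$. Thus $\nabla f=0$ and $u>0$ along $\sigma$, and Proposition \ref{propA} gives case (2).
\end{proof}

\begin{rem}
Condition \eqref{cond} was used only on $U$. So Theorem \ref{thm1} remains true if \eqref{cond} is assumed only in a neighborhood of the critical set of $f$. Moreover, with no pinching assumption, $\Hess w(p)=(\eps I-A)(\lambda'I+uA)$ has the eigenvalue $(\eps+\kappa)(\lambda'-\kappa u)$, which must be nonpositive. Hence every compact free boundary minimal surface in $B_R$, other than a totally geodesic disk, has a critical point of $f$ at which the left side of \eqref{cond} is at least $2$.
\end{rem}

\end{document}
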